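# A Cross-Ratio Criterion for the Optimality of Secret Key Agreement via Omniscience

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when communication for omniscience attains the multiterminal secrecy capacity at the least possible discussion rate. We introduce a single-letter obstruction, called a *bond*, defined by linear inequalities whose coefficients are logarithms of cross-ratios of source probabilities. Omniscience is optimal for every finite source without a bond, even with trusted helpers. With $m\ge3$ users and no helpers, each bit of discussion saved then costs at least $1/(m(m-2))$ bits of key, and this constant is best possible. Without helpers, the condition is also necessary for every source with at most four users, and for two further classes with any number of users. For every source with a unique optimal partition, it decides exactly whether the key–discussion tradeoff has a corner at the omniscience rate. Necessity for all sources remains open.

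## I. Introduction

In the source model of Csiszár and Narayan [1], users with correlated observations discuss in public to produce a secret key. The largest key rate $C_{\rm S}$ can be attained by first letting the users recover the whole source, which takes a discussion rate $R_{\rm CO}$. The least discussion rate $R_{\rm S}$ that attains $C_{\rm S}$ may be smaller. This work studies when $R_{\rm S}=R_{\rm CO}$.

Tyagi [3] characterized $R_{\rm S}$ for two users by a multi-letter expression. Mukherjee, Kashyap and Sankarasubramaniam [4] extended his converse and settled the optimality of omniscience for pairwise independent networks. Chan, Mukherjee, Kashyap and Zhou [2] obtained a single-letter lower bound on $R_{\rm S}$. They deduced that omniscience is optimal if the observation of each part of the fundamental partition is determined by those of the other parts. They proved this condition necessary for hypergraphical sources, and showed by a separate calculation that it is not necessary for a certain five-user source.

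Chan [5] later gave a stronger bound, which determines the whole tradeoff for hypergraphical sources. Without helpers, however, it certifies the optimality of omniscience only under the condition of [2] (Remark 4.1).

The contributions of this work are as follows.

1. A single-letter lower bound, and a sufficient condition for $R_{\rm S}=R_{\rm CO}$ that covers strictly more sources than those of [2], [5] for the model with trusted helpers (Theorems 4.1 and 4.2).
2. A proof that the condition is necessary for all sources with at most four users, and for two classes with arbitrarily many users (Theorem 5.1).
3. A sharp dichotomy for all sources with a unique optimal partition: the left derivative of the tradeoff at $R_{\rm CO}$ is either zero or at least $1/(m(m-2))$, according to whether a bond exists (Theorem 5.2).
4. Two sources with the same support and entropy function, for only one of which omniscience is optimal (Proposition 2.1).

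Several ingredients come from elsewhere. Cross-ratios and the swapping of two blocks of samples were used by Gohari, Günlü and Kramer [6] to study the positivity of the two-user wiretap key capacity, building on Maurer's repetition protocol [7]. The converse uses the cut-and-paste property of interactive protocols [8]. Discarding randomness before omniscience is the idea behind the necessary conditions in [2].

The rest of the paper is arranged as follows.

- Section II gives a motivating example, and Section III formulates the problem.
- Section IV contains the lower bound and the sufficient condition.
- Section V contains the necessary conditions.
- Section VI states what is left open.

The longer proofs are in the appendices.

## II. Motivation

**Example 2.1.** Let $\mathsf X_a,\mathsf X_b,\mathsf X_c$ be uniform five-bit strings. Let $(\mathsf X_1,\mathsf X_2)$ be a pair of bits with probabilities $p_{00},p_{01},p_{10},p_{11}>0$. Take the three strings and the pair to be independent. Four users observe
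$$
\begin{aligned}
\mathsf Z_1&=(\mathsf X_a,\mathsf X_b,\mathsf X_1), & \mathsf Z_2&=(\mathsf X_a,\mathsf X_b,\mathsf X_2),\\
\mathsf Z_3&=(\mathsf X_a,\mathsf X_c), & \mathsf Z_4&=(\mathsf X_b,\mathsf X_c,\mathsf X_1-\mathsf X_2),
\end{aligned}
$$
where the difference is taken in the integers.

The unique optimal partition in (3.4) below is $\{\{1,2\},\{3\},\{4\}\}$. Indeed, the strings contribute $15/2$ to its value and at least $25/3$ to that of any other partition. The bits add at most $\frac12\log 3<5/6$ to its value.

When $\mathsf X_1=\mathsf X_2$, the common bit is unknown to users 3 and 4, so the condition of [2] fails. What matters is whether users 1 and 2 can find out that they agree without disclosing the bit. Our results give
$$R_{\rm S}=R_{\rm CO}\iff p_{00}\,p_{11}\le p_{01}\,p_{10}.\tag{2.1}$$

**Proposition 2.1.** *The optimality of omniscience is not determined by the support and the entropy function $B\mapsto H(\mathsf Z_B)$.*

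*Proof.* Let $h$ be the binary entropy function and $c=2h(1/4)$, so that $c^2<3$. In Example 2.1, take $(p_{00},p_{11},p_{01},p_{10})$ proportional first to $(1,3,c,c)$ and then to $(c,c,1,3)$. The two laws differ by complementing $\mathsf X_2$, so they give the same $H(\mathsf X_1)$, $H(\mathsf X_2)$ and $H(\mathsf X_1,\mathsf X_2)$. They give the same $H(\mathsf X_1-\mathsf X_2)$ because $4h(1/4)=2c$. Any two of $\mathsf X_1,\mathsf X_2,\mathsf X_1-\mathsf X_2$ determine the third, so the entropy functions agree. Only the second law satisfies (2.1). ∎

## III. Problem Formulation

### A. Communication complexity

The users form the set $V=\{1,\dots,m\}$. A subset $A$ with $|A|\ge2$ is active, and the other users are trusted helpers. The source $\mathsf Z_V$ has a finite alphabet and law $P$. For a point $z$ and $G\subseteq V$, write $P_G(z)=\Pr(\mathsf Z_G=z_G)$. Logarithms are to base 2.

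User $i$ observes $n$ i.i.d. samples $\mathsf Z_i^n$ and has independent private randomness. A *discussion* $\mathsf F$ is a finite sequence of finitely valued public messages. Message $\mathsf F_l$ is computed by a prescribed user $s_l$ from its observations and the earlier messages $\mathsf F^{l-1}$. Given the source and the messages, the private randomizations remain independent, and the law of each depends only on its owner's source and the messages. Hence we have the Markov chain
$$\mathsf F_l-(\mathsf F^{l-1},\mathsf Z_{s_l}^n)-\mathsf Z_V^n.\tag{3.1}$$

A pair $(r_{\rm K},R)$ is *achievable* if there are discussions and keys $\mathsf K$, with alphabets $F$ and $K$, such that:

- each active user $i$ computes an estimate $\mathsf K_i$ that equals $\mathsf K$ with probability tending to one;
- both $\log|K|$ and $H(\mathsf K|\mathsf F)$ equal $nr_{\rm K}+o(n)$;
- $\log|F|\le nR+o(n)$.

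The achievable set is closed and convex. Let $C_{\rm S}(R)$ be the largest key rate achievable with discussion rate $R$. Put $C_{\rm S}=\max_R C_{\rm S}(R)$ and $R_{\rm S}=\min\{R: C_{\rm S}(R)=C_{\rm S}\}$.

### B. Omniscience and tight sets

Let $\mathcal H=\{B\subseteq V:\emptyset\ne B\not\supseteq A\}$. With $r(B)=\sum_{i\in B}r_i$, the omniscience rate is
$$R_{\rm CO}=\min\{r(V): r(B)\ge H(\mathsf Z_B|\mathsf Z_{V\setminus B})\ \ \forall B\in\mathcal H\}.\tag{3.2}$$
The dual solutions are the *fractional partitions* $\lambda:\mathcal H\to\mathbb R_+$, which satisfy $\sum_{B\ni i}\lambda(B)=1$ for every $i$. Define
$$I_\lambda(\mathsf Z_V)=H(\mathsf Z_V)-\sum_B\lambda(B)H(\mathsf Z_B|\mathsf Z_{V\setminus B}).\tag{3.3}$$
When $A=V$, a partition $\mathcal P$ of $V$ with at least two parts gives a fractional partition with weight $1/(|\mathcal P|-1)$ on the complement of each part. Its value is
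$$I_{\mathcal P}(\mathsf Z_V)=\frac{\sum_{C\in\mathcal P}H(\mathsf Z_C)-H(\mathsf Z_V)}{|\mathcal P|-1}.\tag{3.4}$$

**Proposition 3.1** ([1], [9]). *We have $C_{\rm S}=H(\mathsf Z_V)-R_{\rm CO}=\min_\lambda I_\lambda(\mathsf Z_V)$, and $(C_{\rm S},R_{\rm CO})$ is achievable. If $A=V$, then $C_{\rm S}=\min_{\mathcal P}I_{\mathcal P}(\mathsf Z_V)$. If a further i.i.d. component is known to all users and to the wiretapper, the same statements hold with all entropies conditioned on it.*

**Definition 3.1.** A set $G\subsetneq V$ is *tight* if $\lambda(V\setminus G)>0$ for some optimal $\lambda$.

The next lemma restates the known structure of optimal partitions [10] in the form we need.

**Lemma 3.1.** *Let $A=V$. The tight sets are exactly the parts of optimal partitions. There is a finest optimal partition $\mathcal P^*$, the fundamental partition, and every tight set is a union of its parts. Moreover, (3.2) has an optimal solution $r\ge0$ such that, for nonempty $G\subseteq V$,*
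$$r(G)\le H(\mathsf Z_G)-C_{\rm S},\tag{3.5}$$
*with equality exactly when $G$ is tight or $G=V$.*

*Proof.* See Appendix A. ∎

## IV. Single-Letter Lower Bound and Sufficient Condition

### A. Cuts and bonds

Let $T\subseteq V$ be nonempty. A *$T$-pair* is a pair $(z,z')$ of points in the support of $P$ that agree outside $T$. For $S\subseteq T$, let $z^S$ be the point that agrees with $z'$ on $S$ and with $z$ elsewhere.

**Definition 4.1.** A *cut* of $T$ is a pair $(G,S)$ such that $G$ is tight or equals $V$, $\emptyset\ne S\subsetneq T$, and either $T\subseteq G$ or $S=T\cap G$. Its logarithmic cross-ratio at a $T$-pair is
$$d_{G,S}(z,z')=\log\frac{P_G(z)\,P_G(z')}{P_G(z^S)\,P_G(z^{T\setminus S})}\in(-\infty,\infty].$$
For a distribution $\mu$ on $T$-pairs, $d_{G,S}(\mu)$ denotes its expectation.

**Definition 4.2.** A *bond* on $T$ is a distribution $\mu$ on $T$-pairs of distinct points such that $d_{G,S}(\mu)>0$ for every cut $(G,S)$ of $T$.

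For each $T$, the existence of a bond is a finite linear feasibility problem. A singleton has no cuts, so $\{i\}$ carries a bond exactly when $H(\mathsf Z_i|\mathsf Z_{V\setminus\{i\}})>0$. If $S=T\cap G$, then $d_{G,S}\equiv0$. Hence no tight set splits a set that carries a bond. When $A=V$, such a set lies inside one part of $\mathcal P^*$.

### B. Main results

Define $\sigma(\{i\})=H(\mathsf Z_i|\mathsf Z_{V\setminus\{i\}})$ and, for $|T|\ge2$,
$$\sigma(T)=\min\Big\{H(\mathsf Z_T|\mathsf Z_{V\setminus T}),\ \sup_\mu\min_{(G,S)}\big[\sigma(S)+\sigma(T\setminus S)+\tfrac12d_{G,S}(\mu)\big]\Big\}.\tag{4.1}$$
Here $(G,S)$ ranges over the cuts of $T$, and $\mu$ over the distributions on $T$-pairs with both marginals equal to $P$. Taking $z=z'$ shows that $\sigma\ge0$. Put
$$\theta=\min_{G\text{ tight}}\ \max_{\lambda\text{ optimal}}\lambda(V\setminus G)>0.$$

**Theorem 4.1.** *For every finite source and every $A$, each achievable pair satisfies*
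$$R\ge R_{\rm CO}-\sigma(V)-\Big(\frac{m-1}{\theta}-1\Big)(C_{\rm S}-r_{\rm K}).$$
*In particular, $R_{\rm S}\ge R_{\rm CO}-\sigma(V)$.*

*Proof.* See Appendix B. ∎

The idea is that, near capacity, messages from outside a tight set $G$ say almost nothing about $\mathsf Z_G^n$. The discussion then reweights the law of $\mathsf Z_G^n$ essentially by a product of factors, one for each user. Such factors cancel in cross-ratios.

**Theorem 4.2.** *If there is no bond, then $R_{\rm S}=R_{\rm CO}$. If also $A=V$ and $m\ge3$, then*
$$C_{\rm S}(R)\le C_{\rm S}-\frac{R_{\rm CO}-R}{m(m-2)}\qquad\text{for }0\le R\le R_{\rm CO}.\tag{4.2}$$

*Proof.* Without bonds, $\sigma$ vanishes on singletons. For $|T|\ge2$, every $\mu$ has a cut with $d_{G,S}(\mu)\le0$. Otherwise, conditioning $\mu$ on $z\ne z'$ would give a bond. By induction, $\sigma(V)=0$. If $A=V$, Lemma 3.1 gives $\theta\ge1/(m-1)$. Both claims now follow from Theorem 4.1. ∎

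**Example 4.1.** Let $\mathsf Z_V$ be uniform on the binary vectors of even weight, with $A=V$ and $m\ge3$. The optimal partition consists of singletons, and there is no bond. Here $C_{\rm S}=1/(m-1)$ and $R_{\rm CO}=m(m-2)/(m-1)$. So (4.2) reads $C_{\rm S}(R)\le R/(m(m-2))$, which time sharing attains. The constant in (4.2) therefore cannot be improved.

**Example 4.2** ([2, Example 7.1]). With independent uniform bits, let $\mathsf Z_1,\mathsf Z_2,\mathsf Z_3$ be $\mathsf X_a,\mathsf X_b,\mathsf X_c$, and let
$$\mathsf Z_4=(\mathsf X_a,\mathsf X_b,\mathsf X_c\oplus\mathsf X_d),\qquad \mathsf Z_5=(\mathsf X_a,\mathsf X_b,\mathsf X_d).$$
No singleton carries a bond, and the only larger part of $\mathcal P^*$ is $C=\{4,5\}$. Distinct points of a $C$-pair differ by a flip of $\mathsf X_d$. All four probabilities in $d_{C,\{4\}}$ are then equal. So there is no bond, and $R_{\rm S}=R_{\rm CO}$. This recovers [2, Proposition 7.1].

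**Remark 4.1.** The conditions of [2, Theorems 4.2 and 6.3] require $H(\mathsf Z_B|\mathsf Z_{V\setminus B})=0$ for a family of sets $B$ covering $V$, each tight or the complement of a tight set. They therefore exclude bonds.

The bound of [5, Corollary to the main converse] is
$$R_{\rm S}\ge\inf\{I(\mathsf W\wedge\mathsf Z_V): I_\lambda(\mathsf Z_V)-I_\lambda(\mathsf Z_V|\mathsf W)\ge C_{\rm S}\ \ \forall\lambda\}-C_{\rm S}.$$
It falls below $R_{\rm CO}$ whenever some set $T$, split by no tight set, has a $T$-pair of distinct points. To see this, let $\mathsf W$ reveal $\mathsf Z_V$, except that with small probability it merges the two points. Then $I_\lambda(\mathsf Z_V|\mathsf W)=0$ for optimal $\lambda$, and the finitely many other extreme $\lambda$ have slack.

For $A=V$, (4.1) gives $\sigma(V)\le\sum_{C\in\mathcal P^*}H(\mathsf Z_C|\mathsf Z_{V\setminus C})$. So Theorem 4.1 also contains the dual total correlation bound of [2]. We do not claim that it dominates the bound of [5] for every source.

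## V. Necessary Conditions

Throughout this section, $A=V$.

### A. Main results

**Theorem 5.1.** *In each of the following cases, $R_{\rm S}=R_{\rm CO}$ if and only if there is no bond:*

1. *$m\le4$;*
2. *the optimal partition is unique and each of its parts has at most three users;*
3. *$\mathsf Z_C$ is uniform on its support for every $C\in\mathcal P^*$ with $|C|\ge2$.*

**Theorem 5.2.** *Suppose that $m\ge3$ and the optimal partition is unique. If there is no bond, then (4.2) holds. If there is a bond, then*
$$C_{\rm S}-C_{\rm S}(R_{\rm CO}-\delta)=o(\delta)\qquad\text{as }\delta\downarrow0.$$

*Proof of both theorems.* See Appendix D. ∎

In Example 2.1, only $C=\{1,2\}$ can carry a bond. Its pairs of distinct points exchange $(\mathsf X_1,\mathsf X_2)=(0,0)$ and $(1,1)$. They have
$$d_{V,\{1\}}=\infty,\qquad d_{C,\{1\}}=\log\frac{p_{00}p_{11}}{p_{01}p_{10}}.$$
So Theorem 5.1 gives (2.1).

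Most of Theorem 5.1 follows from the next criteria, which allow parts of any size. In them, $S$ and $S'$ range over the nonempty proper subsets of $T$.

**Proposition 5.1.** *Let $\mu$ be a bond on $T\subseteq C\in\mathcal P^*$. Then $R_{\rm S}<R_{\rm CO}$ in each of the following cases:*

(a) *$d_{C,S}(\mu)=\infty$ for all $S$, which is vacuous if $|T|=1$;*

(b) *$|C|\ge2$ and $V\setminus C$ is tight;*

(c) *the optimal partition is unique, and $d_{C,S}(\mu)>d_{C,S'}(\mu)-d_{V,S'}(\mu)$ for all $S,S'$ with $d_{V,S'}(\mu)<\infty$.*

*Proof.* See Appendix D. ∎

### B. Private protocols

Our schemes apply a protocol with private messages to a small fraction of the samples. Other samples supply the one-time pads that encrypt those messages.

**Definition 5.1.** Two users are *linked* if they can be ordered as $(s,t)$ so that there are no tight sets $G\subset G'$ with $s\in G'\setminus G$ and $t\notin G'$.

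Users in the same part of $\mathcal P^*$ are linked. If the optimal partition is unique, all users are linked.

Fix $C\in\mathcal P^*$ and a *leader* $\ell\in C$. A *private protocol* acts on one sample of the source. It consists of finitely valued messages $\mathsf U_1,\dots,\mathsf U_L$, where $\mathsf U_l$ goes from $s_l$ to a linked user $t_l$. A user's *view* is its sample together with the messages it has sent or received. Write $\mathsf O_{G,l}$ for the joint view of $G$ before step $l$.

Each message is generated from its sender's view, possibly at random, except that the leader does not randomize. At the end, the leader's view must determine all messages and $\mathsf Z_V$. If all messages stay inside $C$, it need only determine the messages and $\mathsf Z_C$.

Given a set $\mathcal S$ of steps, define the *loss* and the *saving* by
$$\alpha=\sum_l\ \sum_{G\text{ tight}:\ t_l\in G,\ s_l\notin G}I(\mathsf U_l\wedge\mathsf O_{G,l}\,|\,\mathsf O_{t_l,l}),$$
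$$\beta=H\big(\mathsf Z_C\,\big|\,\mathsf Z_{V\setminus C},(\mathsf U_l)_{l\notin\mathcal S}\big)-\sum_{l\in\mathcal S}H(\mathsf U_l|\mathsf O_{t_l,l}).$$
Messages inside a part of $\mathcal P^*$ cause no loss.

**Lemma 5.1.** *If a private protocol has $\beta>\alpha$, then for some $\epsilon>0$,*
$$C_{\rm S}\big(R_{\rm CO}-\epsilon(\beta-\alpha)\big)\ge C_{\rm S}-\epsilon\alpha.$$
*In particular, $\beta>\alpha=0$ implies $R_{\rm S}<R_{\rm CO}$.*

*Proof.* See Appendix C. ∎

## VI. Challenges

We have not proved that every bond makes omniscience suboptimal. Without helpers, two situations remain.

The first is a unique optimal partition for which every bond fails Proposition 5.1. This requires $|T|\ge4$ and a cut with at least two users on each side and $d_{V,S}(\mu)<\infty$. Theorem 5.2 makes the tradeoff tangent to the capacity at $R_{\rm CO}$, but we do not show that it is constant on an interval.

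The second involves at least five users and several optimal partitions, outside the cases of Proposition 5.1(a) and (b). There we have only the sufficient condition.

With trusted helpers we likewise prove only sufficiency. The silent and untrusted users of [2] are not treated.

## Appendix A. Proof of Lemma 3.1

By strict complementarity [11], there are optimal $r$ and $\lambda$ such that $\lambda(B)>0$ exactly when the constraint for $B$ in (3.2) holds with equality. Every optimal fractional partition is supported on these sets. Since $r(V)=H(\mathsf Z_V)-C_{\rm S}$, this gives (3.5) with its equality condition. The constraints for singletons give $r\ge0$.

Summing (3.5) shows that a partition is optimal exactly when all its parts are tight. By submodularity, a nonempty intersection of tight sets is tight.

Let $G_j$ be the intersection of $V$ with all tight sets containing $j$, and suppose $i\in G_j$. Every tight set containing $j$ then contains $i$. The sum of $\lambda(V\setminus G)$ over the tight $G\ni j$ equals $\sum_B\lambda(B)-1$, which does not depend on $j$. Hence $i$ and $j$ lie in exactly the same tight sets.

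The sets $G_j$ therefore form a partition $\mathcal P^*$ into tight sets, and every tight set is a union of its parts. Any tight set, together with the parts outside it, forms an optimal partition. ∎

## Appendix B. Proof of Theorem 4.1

For a discussion $\mathsf M$ on $n$ samples, define
$$\operatorname{leak}_G(\mathsf M)=\sum_{l:\,s_l\notin G}I(\mathsf M_l\wedge\mathsf Z_G^n\,|\,\mathsf M^{l-1}).$$
The usual monotonicity of $I_\lambda$ under discussion [2] has the exact form
$$nI_\lambda(\mathsf Z_V)-I_\lambda(\mathsf Z_V^n|\mathsf M)=\sum_B\lambda(B)\operatorname{leak}_{V\setminus B}(\mathsf M).\tag{B.1}$$
Indeed, message $l$ decreases $I_\lambda$ by
$$I(\mathsf M_l\wedge\mathsf Z_V^n|\mathsf M^{l-1})-\sum_B\lambda(B)\,I(\mathsf M_l\wedge\mathsf Z_B^n|\mathsf Z_{V\setminus B}^n,\mathsf M^{l-1}).$$
The terms with $s_l\notin B$ vanish by (3.1), and the remaining weights sum to one. The chain rule gives (B.1).

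Fix schemes achieving $(r_{\rm K},R)$, and put $\mathsf L=(\mathsf F,\mathsf K_A)$. By Fano's inequality and secrecy, for distinct $a,a'\in A$,
$$H(\mathsf L)\le n(R+r_{\rm K})+o(n),\qquad I(\mathsf K_a\wedge\mathsf K_{a'}|\mathsf F)\ge nr_{\rm K}-o(n).\tag{B.2}$$

### 1. The leak to a tight set is small

Let $G$ be tight or equal to $V$, and choose $a\in A\cap G$. Extend $\mathsf F$ to a discussion $\mathsf M^G$ as follows:

- user $a$ announces $\mathsf K_a$;
- the other active users announce their estimates;
- the users outside $G$ announce their samples;
- the users in $G$ announce their samples, in any order.

Put $\xi_G=\operatorname{leak}_G(\mathsf M^G)$. Then $\xi_V=0$, and the third group of messages gives
$$\xi_G\ge I(\mathsf Z_G^n\wedge\mathsf Z_{V\setminus G}^n|\mathsf L).\tag{B.3}$$

Suppose $G$ is tight, and apply (B.1) to $\mathsf M^G$ with an optimal $\lambda$. The left side is $nC_{\rm S}$.

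Each $B\in\mathcal H$ containing $a$ omits some active user $a'$, and $\mathsf K_{a'}-(\mathsf F,\mathsf Z_{V\setminus B}^n)-\mathsf K_a$ is a Markov chain. By (B.2), the announcement of $\mathsf K_a$ contributes at least $nr_{\rm K}-o(n)$ to $\operatorname{leak}_{V\setminus B}$. These sets $B$ have total weight one, and $V\setminus G$ is not among them. Hence
$$\lambda(V\setminus G)\,\xi_G\le n(C_{\rm S}-r_{\rm K})+o(n).$$
Choosing $\lambda$ separately for each $G$ gives
$$\xi:=\max_G\xi_G\le\frac n\theta(C_{\rm S}-r_{\rm K})+o(n).\tag{B.4}$$

### 2. A cross-ratio inequality

Fix $T$ with $|T|\ge2$, and put $\Pi=(\mathsf L,\mathsf Z_{V\setminus T}^n)$. Write $\mathsf Z=\mathsf Z_V^n$, and let $\mathsf Z'$ be a conditionally independent copy of $\mathsf Z$ given $\Pi$. Let $\mu$ be the law of the two copies at a uniformly chosen time. It is supported on $T$-pairs and has both marginals equal to $P$. We claim that every cut of $T$ satisfies
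$$I(\mathsf Z_S\wedge\mathsf Z_{T\setminus S}|\Pi)\le\xi_G+\frac n2\,d_{G,S}(\mu).\tag{B.5}$$

If $S=T\cap G$, then $d_{G,S}=0$, and the chain rule bounds the left side by the right side of (B.3).

Now let $T\subseteq G$. We may assume that $d_{G,S}(\mu)<\infty$. Let the users of $T$ speak last in $\mathsf M^G$, and stop just before they do. The resulting transcript is $\Pi$, and its leak to $G$ is $\xi_G$. Define a probability distribution
$$Q(z_G,\pi)=P_G^n(z_G)\prod_{l:\,s_l\in G}\Pr(\pi_l|\pi^{l-1},z_{s_l})\prod_{l:\,s_l\notin G}\Pr(\pi_l|\pi^{l-1}),$$
choosing the conditional laws arbitrarily on null events. By (3.1), the divergence of the law of $(\mathsf Z_G,\Pi)$ from $Q$ is $\xi_G$. Thus
$$-\mathbb E\log Q(\mathsf Z_G,\Pi)=H(\Pi)+H(\mathsf Z_T|\Pi)+\xi_G,\tag{B.6}$$
and the same holds for $\mathsf Z'$.

Form $\mathsf Z^S$ and $\mathsf Z^{T\setminus S}$ from $(\mathsf Z,\mathsf Z')$ as in Section IV-A. Cross-entropy is at least entropy, and the two copies are independent given $\Pi$. Therefore
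$$-\mathbb E\log Q(\mathsf Z_G^S,\Pi)\ge H(\Pi)+H(\mathsf Z_S|\Pi)+H(\mathsf Z_{T\setminus S}|\Pi),\tag{B.7}$$
and the same holds for $\mathsf Z^{T\setminus S}$.

For each user, the two exchanged points contain the same two observations as $\mathsf Z$ and $\mathsf Z'$. So every message factor cancels in the cross-ratio of $Q$, which gives
$$\mathbb E\log\frac{Q(\mathsf Z_G,\Pi)\,Q(\mathsf Z'_G,\Pi)}{Q(\mathsf Z_G^S,\Pi)\,Q(\mathsf Z_G^{T\setminus S},\Pi)}=n\,d_{G,S}(\mu).$$
Substituting (B.6) and (B.7) proves (B.5).

### 3. Induction

Put $\rho(T)=H(\mathsf Z_T^n|\mathsf Z_{V\setminus T}^n,\mathsf L)$. We show that
$$\rho(T)\le n\sigma(T)+(|T|-1)\xi.\tag{B.8}$$
We always have $\rho(T)\le nH(\mathsf Z_T|\mathsf Z_{V\setminus T})$, which settles singletons. For larger $T$,
$$\rho(T)=\rho(S)+\rho(T\setminus S)+I(\mathsf Z_S^n\wedge\mathsf Z_{T\setminus S}^n|\Pi).$$
The same $\mu$ satisfies (B.5) for all cuts. So the induction hypothesis and (4.1) give (B.8).

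Finally, $nH(\mathsf Z_V)\le H(\mathsf L)+\rho(V)$. Combining this with (B.2), (B.4), (B.8) and $H(\mathsf Z_V)=R_{\rm CO}+C_{\rm S}$ proves the theorem. ∎

## Appendix C. Proof of Lemma 5.1

Call a collection of variables *nearly uniform given* $\mathsf W$ if its entropy given $\mathsf W$ is within $o(n)$ of the logarithm of its alphabet size. Every subcollection is then nearly uniform given $\mathsf W$ and the remaining variables. Below, "recoverable" means with probability tending to one.

### 1. One-time pads

Take $r$ from Lemma 3.1. Let $\epsilon_0>0$ be smaller than every positive slack in (3.2).

**Lemma C.1.** *There are functions $\mathsf B_j$ of $\mathsf Z_j^n$, with rates tending to $r_j$, that have the following properties.*

1. *For nonempty $G$, $\mathsf Z_V^n$ is recoverable from $(\mathsf Z_G^n,\mathsf B_{V\setminus G})$.*
2. *For tight $G$, $\mathsf B_{V\setminus G}$ is nearly uniform given $\mathsf Z_G^n$.*

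*Let $(s,t)$ be ordered as in Definition 5.1, and prescribe alphabets whose rates tend to some $\epsilon'<\epsilon_0$. The $\mathsf B_j$ can then be chosen together with a function $\mathsf K$ of $\mathsf Z_s^n$ in these alphabets such that:*

3. *For tight $G$ with $s,t\notin G$, $\mathsf K$ is nearly uniform given $(\mathsf Z_G^n,\mathsf B_{V\setminus\{t\}})$.*

*Proof.* Use independent random binnings, with a rate margin tending slowly to zero. Property 1 is the Slepian–Wolf theorem [12]. It implies property 2 because $r(V\setminus G)=H(\mathsf Z_{V\setminus G}|\mathsf Z_G)$ for tight $G$.

For property 3, let $\mathsf K$ be a further bin of user $s$. For the analysis only, replace $\mathsf B_t$ by an independent bin of rate $r_t-\epsilon'$. The rates outside $G$ keep the same sum.

A constraint for $B\subseteq V\setminus G$ is affected adversely only if $t\in B$ and $s\notin B$. In that case $G'=V\setminus B$ contains $G$ and $s$ but not $t$, so it is not tight. The constraint thus has slack at least $\epsilon_0$. This includes $B=\{t\}$, so the new rate is nonnegative.

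Hence $G$ can decode from the modified collection, which is therefore nearly uniform given $\mathsf Z_G^n$. Property 3 follows. There are finitely many decoding requirements, so one choice of binnings meets them all. ∎

By property 2, publishing any subcollection of the $\mathsf B_j$ leaks $o(n)$ to every tight set.

### 2. A public implementation

Run the private protocol on $n$ *special* samples. Write $\mathsf X^n$ and $\mathsf Y^n$ for their components inside and outside $C$. For each step $l$, reserve a separate block $\mathsf W_l$ of $Nn$ samples, where $N$ is a large constant. Step $l$ is implemented as follows.

- Apply Lemma C.1 to $\mathsf W_l$ and the linked pair $\{s_l,t_l\}$, ordered as $(s,t)$. Publish all $\mathsf B_j$ with $j\ne t$. Both endpoints can then recover the pad $\mathsf K_l$.
- The sender computes a Slepian–Wolf index $\mathsf I_l$ of $\mathsf U_l^n$, of length $nH(\mathsf U_l|\mathsf O_{t_l,l})+o(n)$. It publishes $\mathsf I_l+\mathsf K_l$, added in a cyclic group of that size.

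If all private messages stay inside $C$, precede these steps by having the users outside $C$ publish the bins of Lemma C.1 for their special samples. In either case the leader can recover
$$\Phi=(\mathsf Y^n,\mathsf I_1,\dots,\mathsf I_L).$$

Let $\mathsf F$ be the whole discussion and $\mathsf Z$ the $n'=(1+LN)n$ samples used. All variables have $2^{O(n)}$ values, and decoding errors have vanishing probability. Up to $o(n)$, we may therefore compute entropies in the ideal experiment where all decodings are correct. In that experiment, the special samples and private messages, denoted together by $\Omega$, are independent of $\mathsf W=(\mathsf W_1,\dots,\mathsf W_L)$.

Fix a tight set $G$. The published bins leak $o(n)$ to $G$, because each block is independent of everything published before it. Consider a ciphertext with $s_l\notin G$.

If $t_l\notin G$, property 3 makes the ciphertext nearly uniform given $G$'s samples and the past, even when $\Omega$ is also given. It leaks $o(n)$.

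Suppose $t_l\in G$. Let $\mathsf D_j$ consist of $G$'s part of $\mathsf W_j$ and the public messages of step $j$. The $\mathsf D_j$ are independent given $\Omega$. Consider $j<l$.

- If $G$ contains an endpoint of step $j$, then $\mathsf D_j$ depends on $\Omega$ only through $\mathsf O_{G,l}^n$.
- Otherwise $I(\mathsf D_j\wedge\Omega)=o(n)$ by property 3.

Consequently, $I(\Omega\wedge\mathsf D^{l-1}|\mathsf O_{G,l}^n)=o(n)$. Conditioning further on $\mathsf O_{G,l}^n$ and $\mathsf W_l$, we find that the ciphertext's entropy given $G$'s samples and the past is at least
$$H(\mathsf I_l|\mathsf O_{G,l}^n)-o(n)\ge nH(\mathsf U_l|\mathsf O_{G,l})-o(n).$$
The last step holds because $\mathsf U_l^n$ is recoverable from $\mathsf I_l$ and $\mathsf O_{G,l}^n$. Subtracting this from the ciphertext's length bounds its leak by $nI(\mathsf U_l\wedge\mathsf O_{G,l}|\mathsf O_{t_l,l})+o(n)$.

Summing the leaks and using (B.1), we obtain, for every optimal partition $\mathcal P$,
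$$I_{\mathcal P}(\mathsf Z|\mathsf F)\ge n'C_{\rm S}-n\alpha-o(n).\tag{C.1}$$

### 3. Discarding randomness

Users outside $C$ keep all their samples. Users in $C$ keep only their parts of $\mathsf W$, and the leader also keeps its estimate of $\Phi$. Call the retained data $\hat{\mathsf Z}_i$. It is a function of $(\mathsf Z_i,\mathsf F)$.

In the ideal experiment, $\mathsf F$ and $\hat{\mathsf Z}_V$ are functions of $(\Phi,\mathsf W)$, and $\mathsf X^n-\Phi-\mathsf W$ is a Markov chain. Hence
$$H(\mathsf Z|\hat{\mathsf Z}_V,\mathsf F)=H(\mathsf X^n|\Phi)+o(n)\ge n\beta-o(n).\tag{C.2}$$
For the inequality, replace $\mathsf I_l$ by $\mathsf U_l^n$ when $l\notin\mathcal S$, and subtract the lengths of the other indices.

Let $G$ be the part of an optimal $\mathcal P$ that contains $C$. Then
$$(|\mathcal P|-1)I_{\mathcal P}(\mathsf Z|\mathsf F)=\sum_{G'\in\mathcal P\setminus\{G\}}H(\mathsf Z_{G'}|\mathsf F)-H(\mathsf Z_{V\setminus G}|\mathsf Z_G,\mathsf F).$$
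Passing to $\hat{\mathsf Z}$ leaves the sum unchanged. Given $\mathsf F$, the pair $(\hat{\mathsf Z}_G,\mathsf X^n)$ and $\mathsf Z_G$ determine each other. By the Markov chain above, dropping $\mathsf X^n$ changes the last term by only $o(n)$. Thus (C.1) also holds for $\hat{\mathsf Z}$.

### 4. Removing private randomness

We use the conditional strong functional representation lemma [13]. It states that, for finitely valued $(\mathsf X,\mathsf Y,\mathsf U)$, one can write $\mathsf Y$ as a function of $(\mathsf X,\mathsf U,\mathsf Q)$, with $\mathsf Q$ finitely valued and independent of $(\mathsf X,\mathsf U)$, so that
$$H(\mathsf Y|\mathsf U,\mathsf Q)\le I(\mathsf X\wedge\mathsf Y|\mathsf U)+\log\big(I(\mathsf X\wedge\mathsf Y|\mathsf U)+1\big)+4.$$

Apply it to each message of $\mathsf F$, using (3.1). The number of messages is bounded. We obtain public randomness $\mathsf Q$, independent of $\mathsf Z$, and a discussion that is deterministic given $\mathsf Q$. The joint law of $(\mathsf Z,\mathsf F)$ is unchanged, and
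$$H(\mathsf F|\mathsf Q)\le I(\mathsf F\wedge\mathsf Z)+O(\log n).$$
It follows that $I(\mathsf Q\wedge\mathsf Z|\mathsf F)=O(\log n)$. So (C.1) for $\hat{\mathsf Z}$ survives conditioning on $\mathsf Q$, and (C.2) gives
$$H(\mathsf F,\hat{\mathsf Z}_V|\mathsf Q)\le n'H(\mathsf Z_V)-n\beta+o(n).\tag{C.3}$$

### 5. Generating the key

Append $N'n$ fresh samples to the retained data, and put $n''=n'+N'n$. Every nonoptimal partition has $I_{\mathcal P}(\mathsf Z_V)>C_{\rm S}$. So for a large constant $N'$, every partition of the retained data has value at least $n''C_{\rm S}-n\alpha-o(n)$, conditionally on $(\mathsf F,\mathsf Q)$.

Repeat the construction on many independent blocks. Compress the successive messages to a total of $H(\mathsf F|\mathsf Q)$ bits per block. Then apply Proposition 3.1 to the retained data, with $(\mathsf F,\mathsf Q)$ public.

Per block, the key has at least $n''C_{\rm S}-n\alpha-o(n)$ bits. By (C.3), the total discussion has at most $n''R_{\rm CO}-n(\beta-\alpha)+o(n)$ bits. Averaging lets us fix a realization of the public randomness with vanishing error probability and vanishing normalized secrecy deficit. Letting $n\to\infty$ proves the lemma with $\epsilon=1/(1+LN+N')$. ∎

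## Appendix D. Proofs for Section V-A

### 1. Proof of Proposition 5.1(b)

Let the other users of $C$ send their observations to the leader, and put all steps in $\mathcal S$. Then $\alpha=0$. Since $\{C,V\setminus C\}$ is optimal,
$$\beta=H(\mathsf Z_C|\mathsf Z_{V\setminus C})-H(\mathsf Z_C|\mathsf Z_\ell)=H(\mathsf Z_\ell)-C_{\rm S}.$$
The set $\{\ell\}$ is not tight, so (3.5) gives $\beta>r_\ell\ge0$. Lemma 5.1 applies. ∎

### 2. A protocol from a bond

Let $\mu$ be a bond on $T\subseteq C\in\mathcal P^*$. We may perturb $\mu$ to be rational while keeping its support and all the strict inequalities in use.

Choose sequences $z,z'$ of some length $k_0$ with joint type $\mu$, and put $u=(z,z')$ and $u'=(z',z)$. Regard $2k_0$ samples as one sample. This only rescales the rates and does not change the tight sets. For $G\supseteq T$ and $S\subseteq T$,
$$P_G(u^S)=2^{-e_G(S)}P_G(u).\tag{D.1}$$
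Here $e_G(\emptyset)=e_G(T)=0$, and $e_G(S)=k_0d_{G,S}(\mu)>0$ for every cut $(G,S)$. Also $u_i\ne u_i'$ for every $i\in T$.

The protocol acts on $k$ such samples, with components $\mathsf X$ inside $C$ and $\mathsf Y$ outside $C$. Let $x^S$ and $y$ be the $k$-fold repetitions of $u_C^S$ and $u_{V\setminus C}$. Let $\mathsf E$ indicate that $\mathsf X=x^S$ for some $S\subseteq T$. Choose the leader $\ell$ in $T$. Whenever a transmission below is conditional, a constant is sent otherwise.

1. Each other user in $C$ tells the leader whether its observation is one of its components of $x^\emptyset$ and $x^T$. The leader returns $\mathsf E$. If $\mathsf E=0$, these users send their observations.
2. The leader may obtain *selection bits* from outside $C$. They are generated at random from $(\mathsf Y,\mathsf E)$. Put $\mathsf J=1$ if $\mathsf E=1$ and all selection bits equal 1, and $\mathsf J=0$ otherwise.
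3. The leader tells $\mathsf J$ to the other users in $C$. If $\mathsf J=0$, they send their observations.
4. If $\mathsf J=1$, they send their observations. These steps form $\mathcal S$.
5. If selection bits were used, the users outside $C$ deliver $\mathsf Y$ to the leader.

Put
$$\pi=\Pr(\mathsf Y=y|\mathsf J=1),\qquad\eta=\Pr(\mathsf X\notin\{x^\emptyset,x^T\}|\mathsf J=1).$$
On the event $\{\mathsf J=1,\mathsf Y=y\}$, all messages outside $\mathcal S$ are constant. The conditional law of $\mathsf X$ is proportional to $P_V(u^S)^k$. By (D.1), its two largest probabilities are equal, so its entropy is at least one bit.

The leader's own observation distinguishes $x^\emptyset$ from $x^T$. By Fano's inequality, step 4 contributes at most $\Pr(\mathsf J=1)[h(\eta)+\eta|T|]$ to the sum in $\beta$. Hence
$$\beta\ge\Pr(\mathsf J=1)\big[\pi-h(\eta)-\eta|T|\big].\tag{D.2}$$

*Proof of Proposition 5.1(a).* Use no selection bits. Then $\alpha=0$, $\eta=0$ and $\pi>0$, so Lemma 5.1 applies. ∎

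### 3. Selection without loss

In general $\pi$ may be much smaller than $\eta$. The next lemma lets an outside user increase $\pi$ without revealing anything about $\mathsf X$.

**Lemma D.1.** *Let $W_j$ be finitely many distributions on a finite set, and let $q=\max_jW_j(y_0)>0$ for some point $y_0$. For all large $k$, there is a randomized bit $\mathsf U$, generated from $k$ samples, such that under every $W_j^k$,*
$$\Pr(\mathsf U=1)=\frac{q^k}4,\qquad\Pr(\text{all samples equal }y_0\mid\mathsf U=1)\ge\frac12\Big(\frac{W_j(y_0)}q\Big)^k.$$

*Proof.* We may assume that the $W_j$ are distinct. Choose disjoint typical sets $D_i$ so that the matrix $(W_j^k(D_i))$ tends to the identity. Solve
$$\sum_ic_iW_j^k(D_i)=\frac14-\frac18\Big(\frac{W_j(y_0)}q\Big)^k\qquad\text{for all }j.$$
The right sides lie in $[1/8,1/4]$, so $c_i\in[0,1/2]$ for large $k$. Let $\mathsf U=1$ with probability
$$\tfrac18\,\mathbf 1\{\text{all samples equal }y_0\}+q^k\sum_ic_i\mathbf 1_{D_i}.$$
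This lies in $[0,1]$ and gives both claims. ∎

Suppose now that the optimal partition is unique, so that all users are linked. In step 2, each part other than $C$ first collects its observations at a representative. The representatives forward them to one of their number, $v$, who sends a single selection bit $\mathsf U$ to the leader. In step 5, $v$ sends $\mathsf Y$.

Every message between parts, except possibly $\mathsf U$, goes to a user who knows the whole view of its own part. When $\mathsf E=0$, this is true of $\mathsf U$ as well. Therefore
$$\alpha=\Pr(\mathsf E=1)\,I(\mathsf U\wedge\mathsf X\,|\,\mathsf X_\ell,\mathsf E=1).\tag{D.3}$$

*Proof of Proposition 5.1(c).* By (a), we may assume that
$$e:=\min_{\emptyset\ne S\subsetneq T}e_C(S)<\infty.$$
For each $S\subseteq T$ with $P_C(u^S)>0$, let $W_S$ be the law of one outside sample given $\mathsf Z_C=u_C^S$. Apply Lemma D.1 to these laws with $y_0=u_{V\setminus C}$. Then $\mathsf U$ is independent of $\mathsf X$ given $\mathsf E=1$, so $\alpha=0$.

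By (D.1), $W_S(y_0)/W_\emptyset(y_0)=2^{e_C(S)-e_V(S)}$. The hypothesis therefore gives $\gamma:=\log(q/W_\emptyset(y_0))<e$. We have
$$\eta\le2^{|T|-ke},\qquad\pi\ge\tfrac12(1-\eta)2^{-k\gamma}.$$
Since $h(\eta)=O(k2^{-ke})$, the bound (D.2) is positive for large $k$. ∎

### 4. Proof of Theorem 5.2

The first claim is Theorem 4.2. For the second, use the protocol leading to (D.3) with a different selection bit. Let $\mathsf U=1$ with probability $1/2$ if $\mathsf Y=y$, and let $\mathsf U=0$ otherwise.

Then $\pi=1$, and $\eta\to0$ because $e_V(S)>0$ for all cuts. So $\beta\ge(1-o(1))\Pr(\mathsf J=1)$ as $k\to\infty$.

Put $q_S=\Pr(\mathsf U=1|\mathsf X=x^S)$ and $p=q_\emptyset=q_T$. Then $p\le1/2$ and $\log(1/p)=O(k)$. The binary divergence satisfies $D(q_S\|p)\le q_S\log(1/p)+2p$. By (D.3) and (D.1), with sums over the nonempty proper subsets of $T$,
$$\alpha\le\sum_S\Pr(\mathsf X=x^S)D(q_S\|p)\le\Pr(\mathsf J=1)\sum_S\Big[O(k)\,2^{-ke_V(S)}+2\cdot2^{-ke_C(S)}\Big].$$
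Thus $\alpha/\beta\to0$. By Lemma 5.1 and concavity, the left derivative of $C_{\rm S}(R)$ at $R_{\rm CO}$ is at most $\alpha/(\beta-\alpha)$ for every large $k$. It is therefore zero. ∎

### 5. Proof of Theorem 5.1

Sufficiency is Theorem 4.2. For necessity, let $\mu$ be a bond on $T\subseteq C\in\mathcal P^*$. By Proposition 5.1(a), we may assume that no singleton carries a bond.

*Case 3.* Since $\mathsf Z_C$ is uniform on its support, $d_{C,S}$ takes only the values $0$ and $\infty$. Hence $d_{C,S}(\mu)=\infty$ for every $S$, and Proposition 5.1(a) applies.

*Case 2.* Since $|T|\le3$, one of $S$ and $T\setminus S$ is a singleton $\{i\}$. As $d_{V,S}(\mu)>0$, some pair in the support of $\mu$ has $z_i\ne z_i'$. The point $z^{\{i\}}$ is outside the support of $P$, since otherwise $\{i\}$ would carry a bond. Therefore
$$d_{V,S}(\mu)=\infty\quad\text{for all }S,\tag{D.4}$$
and Proposition 5.1(c) applies.

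*Case 1.* By Proposition 5.1(b) and Case 2, only the following situation remains, up to relabeling:

- $T=C=\{1,2\}$;
- $\{3\}$, $\{4\}$ and $C_3:=C\cup\{3\}$ are tight, and $\{3,4\}$ is not;
- $C_4:=C\cup\{4\}$ may or may not be tight.

Users 3 and 4 are both linked to the leader. Write $e_G=e_G(\{1\})=e_G(\{2\})$. The argument for (D.4) gives $e_V=\infty$. By Proposition 5.1(a), we may assume that $e_C<\infty$.

In step 2, the leader first tells $\mathsf E$ to users 3 and 4, which causes no loss. They will return selection bits $\mathsf U_3$ and $\mathsf U_4$, both zero when $\mathsf E=0$. When $\mathsf E=1$, user 3 applies Lemma D.1 to the laws of $\mathsf Z_3$ given $\mathsf Z_C=u_C^S$, with $y_0=u_3$. User 4 proceeds in one of two ways.

*Suppose $C_4$ is not tight.* Users 3 and 4 are then linked, using the order $(4,3)$. User 3 sends its observation to user 4, which causes no loss.

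If that observation is the repetition of $u_3$, user 4 applies Lemma D.1 with $y_0=u_4$ to the laws of $\mathsf Z_4$ given $\mathsf Z_{C_3}=u_{C_3}^S$, for those $S$ with $P_{C_3}(u^S)>0$. Otherwise, user 4 draws $\mathsf U_4$ independently with the same probability of being 1. Since $e_V=\infty$, the maximum in the lemma is attained at $S=\emptyset$.

*Suppose $C_4$ is tight.* Equality in (3.5) for $C,C_3,C_4,V$ shows that $\mathsf Z_3$ and $\mathsf Z_4$ are independent given $\mathsf Z_C$. As $e_V=\infty$ and $e_C<\infty$, one of $e_{C_3}$ and $e_{C_4}$ is infinite. Relabel so that $e_{C_4}=\infty$.

User 4 applies Lemma D.1 with $y_0=u_4$ to the laws of $\mathsf Z_4$ given $\mathsf Z_C=u_C^S$. Again the maximum is attained at $S=\emptyset$.

In both cases, given $\mathsf E$, each selection bit is independent of the view of every tight set that contains the leader but not the bit's sender. So the selection causes no loss.

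In step 5, user 3 and then user 4 send their observations. The only loss term that does not vanish trivially concerns user 3's message and the set $C_4$, when that set is tight. It vanishes by the conditional independence above. Thus $\alpha=0$.

Finally, put $\gamma=\max\{0,e_C-e_{C_3}\}$. The bond gives $e_C>0$ and $e_{C_3}>0$, so $\gamma<e_C$. By Lemma D.1,
$$\eta\le2^{-ke_C},\qquad\pi\ge\tfrac14(1-\eta)2^{-k\gamma}.$$
Hence (D.2) is positive for large $k$, and Lemma 5.1 gives $R_{\rm S}<R_{\rm CO}$. ∎
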